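\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Chow rings of moduli spaces of elliptic surfaces]{A short computation of the Chow rings of moduli spaces of elliptic surfaces over $\p^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N\geq 2$, Canning and Kong found a presentation and the Poincar\'e polynomial of the rational Chow ring of the moduli space $E_N$ of elliptic surfaces over $\p^1$, and showed that this ring is Gorenstein with socle in codimension $16$. Their proof rests on computer calculations. We give a short proof by hand, uniform in $N$. The two relations are the even and odd parts of a product of ten linear forms with positive coefficients. Positivity makes the quotient finite dimensional, and its structure then follows from the rank--nullity theorem.
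\end{abstract}
\maketitle

\section{Introduction}
Rings of cycles on a noncompact moduli space sometimes satisfy Poincar\'e duality in a dimension much smaller than that of the space. The best known prediction of this kind is Faber's \cite{Faber}, for the tautological ring of the moduli space of curves. Canning and Kong \cite{CK} found an example among moduli spaces of surfaces. The coarse moduli space $E_N$ of minimal elliptic surfaces over $\p^1$ with section and fundamental invariant $N$ has dimension $10N-2$, but its Chow ring satisfies duality in dimension $16$ for every $N\geq 2$. They used this to bound the dimensions of complete subvarieties of $E_N$ and to determine the tautological ring of the moduli space of elliptic K3 surfaces.

In this paper, we give a simpler proof of their theorem. Grade $R=\qq[a_1,c_2]$ by $\deg a_1=1$ and $\deg c_2=2$, and embed it in $\qq[a_1,z]$ by setting $c_2=-z^2$. Then $\qq[a_1,z]=R\oplus zR$, so the equation
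\begin{equation}\label{Phi}
\Phi(a_1,z):=\prod_{i=0}^{3}\bigl(4a_1+(4N-2i)z\bigr)\prod_{j=0}^{5}\bigl(6a_1+(6N-2j)z\bigr)=g+zf
\end{equation}
defines homogeneous elements $f,g\in R$ of degrees $9$ and $10$.

\begin{thm}[Theorem 1.2 of \cite{CK}]\label{main}
The following hold for every integer $N\geq 2$.
\begin{enumerate}
\item There is an isomorphism of graded rings $A^*(E_N)\cong\qq[a_1,c_2]/(f,g)$.
\item The Poincar\'e polynomial $\sum_i\dim A^i(E_N)\,t^i$ equals
\begin{align*}
&(1+t+t^2+\dots+t^8)(1+t^2+t^4+t^6+t^8)\\
&\qquad=1+t+2t^2+2t^3+3t^4+3t^5+4t^6+4t^7+5t^8\\
&\qquad\qquad+4t^9+4t^{10}+3t^{11}+3t^{12}+2t^{13}+2t^{14}+t^{15}+t^{16}.
\end{align*}
\item The pairings $A^i(E_N)\times A^{16-i}(E_N)\to A^{16}(E_N)\cong\qq$ are perfect. That is, $A^*(E_N)$ is Gorenstein with socle in codimension $16$.
\end{enumerate}
\end{thm}

The classes $f$ and $g$ are exactly the two relations of \cite{CK}; see Remark \ref{same}. In that paper, they are expanded by computer into polynomials in $a_1,c_2,N$ with about thirty terms each. Macaulay2 is then used to show that the quotient vanishes above degree $16$, to find its Hilbert series, and to check that the pairings are perfect. All three parts of the theorem depend on these calculations. Canning, Di Lorenzo and Inchiostro \cite{CDI} later presented the integral Chow rings of the corresponding stacks using $\binom{N+2}{2}$ relations; they refer to \cite{CK} for the fact that two suffice rationally.

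We never expand \eqref{Phi}. The only property of $\Phi$ that the algebra uses is that it is a product of ten linear forms with \emph{positive} coefficients. All of the computer calculations are replaced by a comparison of signs (Lemma \ref{finite}) and an application of rank--nullity to multiplication by $a_1$ (Proposition \ref{structure}). No resultants, Gr\"obner bases, or duality theory for complete intersections are needed, and the argument gives an explicit generator of the socle.

The geometric outline is that of \cite{CK}: the nonminimal locus is excised by means of an incidence variety, and the locus of vanishing discriminant by a dimension count. We prove both steps in full. The product \eqref{Phi} is implicit in their use of the splitting principle. More generally, obtaining the relations for a quotient from products of weights is a classical technique \cite{ES,Brion}. The closest precedent that we know is the work of Feh\'er, N\'emethi and Rim\'anyi \cite[Section 4]{FNR}, who found presentations of this shape, and observed Poincar\'e duality, for moduli spaces of binary forms.

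Section 2 recalls the construction of $E_N$ and the general facts that we quote. Section 3 contains the proof of Theorem \ref{main}.

\subsection*{Notations and Conventions}
\begin{enumerate}
\item The ground field is algebraically closed, of characteristic different from $2$ and $3$.
\item All Chow groups have rational coefficients.
\item $\p(\V)$ is the space of lines in $\V$, and $v_q$ is the order of vanishing at a point $q$.
\item References to \cite{CK} are to the arXiv version.
\end{enumerate}

\section{Weierstrass Equations and Equivariant Chow Rings}
Let $G=\SL_2\times\Gm$, and let $\V$ and $\M$ be the standard representations of its two factors. On $\p^1=\p(\V)$ we have the equivariant line bundle $\L=\M\otimes\O(N)$. Set
\[
V=H^0(\p^1,\L^{\otimes4})\oplus H^0(\p^1,\L^{\otimes6}).
\]
This representation of $G$ has dimension $10N+2$, and a point $(A,B)\in V$ corresponds to the Weierstrass equation $y^2=x^3+Ax+B$. Consider the closed invariant subsets
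\begin{align*}
\Delta^1&=\{(A,B): 4A^3+27B^2=0\},\\
\Delta^2&=\{(A,B): v_q(A)\geq4\text{ and }v_q(B)\geq6\text{ for some }q\in\p^1\},
\end{align*}
and put $T_N=V\smallsetminus(\Delta^1\cup\Delta^2)$. Miranda \cite{Miranda} showed that the $G$-orbits in $T_N$ are in bijection with the isomorphism classes of minimal elliptic surfaces $\pi:Y\to\p^1$ with section and with fundamental invariant $-\deg R^1\pi_*\O_Y=N$. He also showed that every point of $T_N$ is stable when $N\geq2$. Thus $G$ acts properly on $T_N$, and the moduli space $E_N$ is by construction the geometric quotient $T_N/G$.

We use the equivariant Chow groups of Edidin and Graham \cite{EG}, through the following standard facts.

\begin{enumerate}
\item[(a)] If $G$ acts properly on a smooth variety $X$ with geometric quotient $X/G$, then $A^*(X/G)\cong A^*_G(X)$ as graded rings \cite[Theorems 3 and 4]{EG}. In particular, $A^*(E_N)\cong A^*_G(T_N)$.

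\item[(b)] We have $A^*_G(\mathrm{pt})=R$, with $a_1=c_1(\M)$ and $c_2=c_2(\V)$ \cite[Section 3]{EG}. Put $z=c_1(\O(1))$. By homotopy invariance and the projective bundle formula,
\[
A^*_G(V)=R,\qquad A^*_G(\p^1\times V)=R[z]/(z^2+c_2)=R\oplus zR,
\]
and the projection $\gamma:\p^1\times V\to V$ satisfies $\gamma_*(r+zs)=s$ for $r,s\in R$.

\item[(c)] If $Y\to X$ is a proper equivariant morphism with image $Z$, then
\[
A^G_*(Y)\to A^G_*(X)\to A^G_*(X\smallsetminus Z)\to0
\]
is exact. This is the excision sequence, combined with the surjectivity of push forward along a proper surjection for rational Chow groups.
\end{enumerate}

\section{Computing the Chow ring}
Fix $N\geq2$ and write $Q=R/(f,g)$. We first identify $Q$ with $A^*_G(V\smallsetminus\Delta^2)$. We then determine the structure of $Q$, which will show that removing $\Delta^1$ adds no relations.

\subsection{The two relations}
\begin{prop}\label{relations}
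We have $A^*_G(V\smallsetminus\Delta^2)=Q$.
\end{prop}
\begin{proof}
The set $\Delta^2$ is the image under the proper map $\gamma$ of
\[
K=\{(q,A,B)\in\p^1\times V: v_q(A)\geq4,\ v_q(B)\geq6\}.
\]
Starting from the vector bundle $\p^1\times V$ over $\p^1$, we reach $K$ by setting ten Taylor coefficients equal to zero, one at a time. Once $A$ vanishes to order at least $i$ at $q$, its $i$th Taylor coefficient is a well-defined element of the fiber of $\L^{\otimes4}\otimes\Omega_{\p^1}^{\otimes i}$ at $q$. For $0\leq i\leq3$ it can take any value, because $i\leq4N$. The same holds for $B$ and $\L^{\otimes6}\otimes\Omega_{\p^1}^{\otimes j}$, for $0\leq j\leq5$. Each step therefore replaces a vector bundle by the kernel of an equivariant surjection onto a line bundle.

Hence $K$ is a subbundle, and $P=(\p^1\times V)/K$ has a filtration whose quotients are these ten line bundles. We have $c_1(\L)=a_1+Nz$, and $c_1(\Omega_{\p^1})=-2z$ by the Euler sequence. So the first Chern classes of the ten line bundles are the factors in \eqref{Phi}, and
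\[
[K]=c_{10}(P)=\Phi\quad\text{in }A^*_G(\p^1\times V).
\]

Restriction $A^*_G(\p^1\times V)\to A^*_G(K)$ is an isomorphism, since both spaces are vector bundles over $\p^1$. By the projection formula, the classes pushed forward from $K$ to $\p^1\times V$ form the ideal $(\Phi)=R\Phi+Rz\Phi$. Finally,
\[
\gamma_*\Phi=\gamma_*(g+zf)=f,\qquad \gamma_*(z\Phi)=\gamma_*(-c_2f+zg)=g.
\]
Thus $A_*^G(K)$ has image $(f,g)$ in $R$, and we conclude by (c).
\end{proof}

\begin{rem}\label{same}
The bundle $P$ records the $3$-jet of $A$ and the $5$-jet of $B$ at $q$, so it is the sum of bundles of principal parts $P^3(\L^{\otimes4})\oplus P^5(\L^{\otimes6})$. The relations in \cite[Proposition 3.4]{CK} are defined as $\gamma_*c_{10}(P)$ and $\gamma_*(c_{10}(P)\cdot z)$. They are therefore equal to $f$ and $g$.
\end{rem}

\subsection{The structure of the quotient}
Since $N\geq2$, we have $4N-6>0$ and $6N-10>0$. So each factor of $\Phi$ is a nonzero multiple of $a_1+rz$ for some $r>0$.

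\begin{lem}\label{finite}
The $\qq$-vector space $Q$ is finite dimensional.
\end{lem}
\begin{proof}
Let $(a_1,c_2)\in\cc^2$ be a common zero of $f$ and $g$, and choose $z\in\cc$ with $z^2=-c_2$. Then $\Phi(a_1,\pm z)=g\pm zf=0$, so $a_1=-rz$ and $a_1=r'z$ for some $r,r'>0$. This forces $z=a_1=0$. The origin is thus the only common zero, and the lemma follows from the Nullstellensatz.
\end{proof}

Because $f$ has odd degree and $c_2$ has even degree, we can write $f=a_1h$ with $h\in R$ homogeneous of degree $8$.

\begin{prop}\label{structure}
The Poincar\'e polynomial of $Q$ is
\[
p(t)=(1+t+\dots+t^8)(1+t^2+t^4+t^6+t^8).
\]
The space $Q^{16}$ is spanned by $hc_2^4$, and the pairings $Q^i\times Q^{16-i}\to Q^{16}$ are perfect.
\end{prop}
\begin{proof}
Let $\mu:Q\to Q$ be multiplication by $a_1$. Modulo $a_1$, the polynomial $f$ is zero and $g=\Phi(0,z)$ is a nonzero multiple of $z^{10}=-c_2^5$. So the cokernel of $\mu$ is
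\begin{equation}\label{coker}
Q/a_1Q=\qq[c_2]/(c_2^5).
\end{equation}

Suppose $u\in R$ represents an element of $\ker\mu$, say $a_1u=ra_1h+sg$ with $r,s\in R$. As $a_1$ does not divide $g$, it divides $s$. Cancelling $a_1$ gives $u=rh$ in $Q$. Since $a_1h=0$ in $Q$, it follows from \eqref{coker} that $hc_2^5=0$ in $Q$ and that $\ker\mu$ is spanned by
\begin{equation}\label{ker}
h,\quad hc_2,\quad hc_2^2,\quad hc_2^3,\quad hc_2^4.
\end{equation}
By Lemma \ref{finite}, the kernel and cokernel of $\mu$ have the same dimension, namely $5$. Hence \eqref{ker} is a basis of $\ker\mu$.

Rank--nullity for the maps $\mu:Q^{i-1}\to Q^i$ now gives
\[
(1-t)\,p(t)=(1+t^2+\dots+t^8)-t\,(t^8+t^{10}+\dots+t^{16})=(1-t^9)(1+t^2+\dots+t^8),
\]
which is the formula for $p(t)$. In particular, $Q^{16}$ is the line spanned by $hc_2^4$.

The basis \eqref{ker} also shows that the only elements of $Q$ killed by both $a_1$ and $c_2$ are the scalar multiples of $hc_2^4$. Given $0\neq u\in Q^i$, choose a monomial $m$ in $a_1,c_2$ of largest degree such that $mu\neq0$. Then $mu$ is killed by $a_1$ and $c_2$, so it is a nonzero element of $Q^{16}$. As this holds for every $i$, the pairings are perfect.
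\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every $(A,B)\in\Delta^1$ has the form $(-3H^2,2H^3)$ with $H\in H^0(\p^1,\L^{\otimes2})$. Indeed, if $A=0$ we take $H=0$. Otherwise we take $H=-3B/(2A)$, which has no poles because $H^2=-A/3$. So the codimension of $\Delta^1$ in $V$ is at least
\[
(10N+2)-(2N+1)=8N+1\geq17.
\]
By Proposition \ref{relations} and facts (a) and (c), the restriction map
\[
Q=A^*_G(V\smallsetminus\Delta^2)\longrightarrow A^*_G(T_N)\cong A^*(E_N)
\]
is therefore surjective, with kernel in degrees at least $17$. By Proposition \ref{structure}, $Q$ vanishes in these degrees. This proves (1), and Proposition \ref{structure} then gives (2) and (3).
\end{proof}

We close with a geometric interpretation of the number $16$, which is not needed for the proof.

\begin{rem}
By positivity, there are positive integers $m,w_1,\dots,w_{10}$ such that $\Phi(ma_1,z)$ is a scalar multiple of $\prod_\ell(w_\ell a_1+z)$. View $W=\bigoplus_\ell\V\otimes\M^{\otimes w_\ell}$ as a space of $2\times10$ matrices, and let $U\subset W$ consist of those of rank $2$. The complement of $U$ is the image of the subbundle $\bigoplus_\ell\O(-1)\otimes\M^{\otimes w_\ell}$ of $\p^1\times W$, whose class is $\prod_\ell(w_\ell a_1+z)$. The last paragraph of the proof of Proposition \ref{relations} then gives $A^*_G(U)\cong Q$, after rescaling $a_1$. Thus $A^*(E_N)$ is isomorphic to the Chow ring of $U/G$. This is a weighted Grassmannian $\mathrm{w}\!\Gr(2,10)$ in the sense of Corti and Reid \cite{CR}, a projective variety of dimension $16$. The rational cohomology rings of such varieties are described in \cite{AM}.
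\end{rem}

\end{document}
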